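\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\vare}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mcL}{{\mathcal L}}
\newcommand{\VBG}{VBG_{\frac12}}

\begin{document}

\title[Twice differentiable parametrizations]{A short proof of Duda's theorem on twice differentiable parametrizations of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Duda's theorem that a continuous path in a normed linear space is Lebesgue equivalent to a twice differentiable function exactly when it is $\VBG$. The new parameter is obtained by integrating one density along the path. The same parameter handles intervals of constancy and, when there are none, makes the derivative non-zero almost everywhere. We also characterize the paths that can be parametrized with a pointwise Lipschitz derivative. The two classes agree for real functions, but not for plane curves.
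\end{abstract}

\maketitle

\section{Introduction}

The curves in $\R^n$ that become differentiable after a change of parameter were described by Zahorski~\cite{Zah} and Choquet~\cite{Ch}. For real functions, the corresponding problem for the class $C^n$ was solved by Laczkovich and Preiss~\cite{LP} and by Lebedev~\cite{Leb}; the book~\cite{GNW} gives an account of this subject. Duda and Zaj\'\i\v{c}ek~\cite{DZC2} treated $C^2$ parametrizations of vector-valued paths. Duda~\cite{D} settled the twice differentiable case by means of his class $\VBG$ (Definition~\ref{vbgdef} below).

Two functions $f,g$ on $[a,b]$ are called {\em Lebesgue equivalent} if $g=f\circ h$ for some homeomorphism $h:[a,b]\to[a,b]$. The purpose of this note is to give a simpler proof of the two theorems of~\cite{D}.

\begin{theorem}\label{mainthm}
For a continuous path $f:[a,b]\to X$ in a normed linear space $X$, the following conditions are equivalent.
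\begin{enumerate}
\item Some $g$ Lebesgue equivalent to $f$ is twice differentiable.
\item Some $g$ Lebesgue equivalent to $f$ has a pointwise Lipschitz derivative, and $g''(x)$ exists whenever $g'(x)\neq0$.
\item $f$ is $\VBG$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{nonzthm}
The three conditions remain equivalent if we require in {\rm(i)} and {\rm(ii)} that $g'\neq0$ almost everywhere, and in {\rm(iii)} that $f$ be constant on no interval.
\end{theorem}

The preprint~\cite{D} states (ii) without the clause on $g''$. In that form, (ii) implies neither (i) nor (iii) when $\dim X\geq2$; see Example~\ref{ex}. A correction is therefore unavoidable. We claim no credit for the clause, which we recall from the abstract of the journal version of~\cite{D} (we could not consult that version). Our proof also determines exactly what (ii) means without the clause, and so recovers the preprint's statements for real functions. The set $L_f$ below is a variant of the singular set $K_f$; both are defined in Section~\ref{prelim}.

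\begin{theorem}\label{lipthm}
A continuous $f:[a,b]\to X$ is Lebesgue equivalent to a function $g$ with a pointwise Lipschitz derivative if and only if it satisfies Definition~\ref{vbgdef} with $L_f$ in place of $K_f$. One can have $g'\neq0$ almost everywhere if and only if, in addition, $f$ is constant on no interval. For $X=\R$ we have $L_f=K_f$, so in that case the clause on $g''$ can be deleted from Theorems~\ref{mainthm} and~\ref{nonzthm}.
\end{theorem}

The substantial implication is (iii)$\implies$(i). In~\cite{D}, a first change of parameter is assembled from one-sided $\frac12$-variations. One has to show that these are continuous and strictly monotone, that they map the singular set to a null set, and that they satisfy a two-point estimate. A second change of parameter comes from a version of Zahorski's lemma, and intervals of constancy are removed by modifying the path. The argument of~\cite{Dhigh}, which covers real functions and derivatives of any order, is longer still.

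We avoid these steps by prescribing the speed of the path. If the speed at arc length $s$ is $1/\rho(s)$, then the total time is $\int\rho$. All we need is an integrable $\rho$, smooth off the singular set, that grows faster than $|s-p|^{-1/2}$ at each singular point~$p$. Finite $\frac12$-variation makes the function $\dist^{-1/2}$ integrable, and we obtain $\rho$ by adding the tops of such functions.

The ingredients have precedents. Integrating a density that blows up on a null set is the idea of Zahorski's lemma (see~\cite{GNW,D}). The comparison between sums over gaps and integrals of a distance function is familiar from Beurling--Carleson sets; see e.g.~\cite[Lemma~3.1]{IN}. The last term of~\eqref{tau}, which accounts for intervals of constancy, is used in~\cite{DZC2}. Lemma~\ref{neclem} is Duda's necessity argument, slightly shortened. No result of these works is used in the proofs.

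\section{Preliminaries}\label{prelim}

We write $\lambda$ for Lebesgue measure and $t^+=\max(t,0)$. Derivatives at the endpoints of an interval are one-sided. A function $\vp$ is {\em pointwise Lipschitz} if, for every $x$, we have $\|\vp(y)-\vp(x)\|=O(|y-x|)$ as $y\to x$.

The class $\VBG$ is defined in~\cite{D} under the following convention, which we keep. Given a continuous $f:[a,b]\to X$, replace $X$ by the closed linear span of $f([a,b])$. This space is separable, so it has an equivalent norm that is G\^ateaux differentiable away from~$0$ (apply \cite[Chapter~II]{DGZ} to its completion). We fix such a norm. Conditions (i) and (ii) are not affected by these changes.

Suppose that $f$ has bounded variation, and let $v_f(x)$ be its variation on $[a,x]$. The function $v_f$ is continuous and non-decreasing, and $\|f(y)-f(x)\|\leq|v_f(y)-v_f(x)|$. If $f$ is $C^1$, then $v_f'=\|f'\|$.

Call an open interval $U\subset(a,b)$ {\em regular} if $f|_{\overline U}$ has a twice differentiable arc-length parametrization. This means that $v_f$ is strictly increasing on $\overline U$ and that $f=\gamma\circ v_f$ there, with $\gamma$ twice differentiable on $v_f(\overline U)$. The variation of $\gamma$ on any interval is the length of that interval, so $\|\gamma'\|=1$. Let $R_f$ be the union of the regular intervals, and let $C_f$ be the union of the open subintervals of $(a,b)$ on which $f$ is constant. These open sets are disjoint. The set
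\[ K_f=[a,b]\setminus(R_f\cup C_f) \]
is closed and contains $a$ and $b$. We define $L_f$ in the same way as $K_f$, asking only that $\gamma$ have a pointwise Lipschitz derivative.

For $A\subset[a,b]$, put
\[ V_{\frac12}(v_f,A)=\sup\sum_i\big(v_f(b_i)-v_f(a_i)\big)^{1/2}, \]
where $\{[a_i,b_i]\}$ runs through the finite families of non-overlapping intervals with endpoints in $A$.

\begin{definition}[\cite{D}]\label{vbgdef}
A continuous path $f$ is $\VBG$ if its variation is finite and $K_f$ is a union of countably many closed sets $A_m$ with $V_{\frac12}(v_f,A_m)<\infty$.
\end{definition}

This property is invariant under Lebesgue equivalence, and so is its version with $L_f$. Indeed, if $g=f\circ h$, then $v_g$ is either $v_f\circ h$ or $v_f(b)-v_f\circ h$, and hence $K_g=h^{-1}(K_f)$ and $L_g=h^{-1}(L_f)$.

\section{Lemmata}

The first lemma gives the necessity of the condition $\VBG$.

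\begin{lemma}\label{neclem}
Suppose that $g:[a,b]\to X$ has a pointwise Lipschitz derivative, and that $g''(x)$ exists whenever $g'(x)\neq0$. Then $g$ is $\VBG$.
\end{lemma}

\begin{proof}
The path $g$ is $C^1$, so it has bounded variation and $v_g'=\|g'\|$. If $g'(x)\neq0$, then
\[ \|g'(x+t)\|=\|g'(x)+tg''(x)\|+o(t), \]
and $v_g''(x)$ exists because the norm is G\^ateaux differentiable. Thus, if $g'$ has no zero on the closure of an open interval $U$, then $g\circ(v_g|_{\overline U})^{-1}$ is twice differentiable and $U$ is regular. It follows that $g'=0$ on $K_g\cap(a,b)$.

Since $g'$ is bounded and pointwise Lipschitz, $K_g$ is the union of $\{a,b\}$ and the closed sets
\[ A_m=\{x\in K_g:\|g'(y)\|\leq m|y-x|\text{ for all }y\in[a,b]\},\qquad m=1,2,\dots \]
For $x<y$ in $A_m$ we have $v_g(y)-v_g(x)=\int_x^y\|g'\|\leq m(y-x)^2$. Hence $V_{\frac12}(v_g,A_m)\leq\sqrt m\,(b-a)$.
\end{proof}

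The second lemma provides the density.

\begin{lemma}\label{denslem}
Let $f$ be a non-constant $\VBG$ path. Put $v=v_f$, $\ell=v(b)$, and $E=v(K_f)$. Then $\lambda(E)=0$, and there is an integrable function $\rho:[0,\ell]\to(0,\infty]$, finite and $C^\infty$ on the open set $G=[0,\ell]\setminus E$, such that
\begin{equation}\label{blowup}
\lim_{s\to p}\rho(s)\,|s-p|^{1/2}=\infty\qquad\text{for every }p\in E.
\end{equation}
\end{lemma}

\begin{proof}
List the non-empty sets from Definition~\ref{vbgdef} as $A_1,A_2,\dots$, {\em repeating each of them infinitely often}. Put
\[ u_m(s)=\dist(s,v(A_m))^{-1/2}\in(0,\infty],\qquad s\in[0,\ell]. \]
For a finite set $F=\{s_0<\dots<s_n\}\subset v(A_m)$, direct integration gives
\begin{align*}
\int_0^\ell\dist(s,F)^{-1/2}\,ds
&=2\sqrt{s_0}+2\sqrt{\ell-s_n}+\sqrt8\,\sum_{i=1}^n\sqrt{s_i-s_{i-1}}\\
&\leq4\sqrt\ell+\sqrt8\,V_{\frac12}(v,A_m).
\end{align*}
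Let $F$ increase to a countable dense subset of $v(A_m)$. By monotone convergence, $u_m$ is integrable. Since $u_m=\infty$ on $v(A_m)$, we also get $\lambda(E)=0$.

Choose $N_m\geq m$ so large that $\int_0^\ell(u_m-N_m)^+\leq2^{-m}$. Then
\[ u=\sum_{m=1}^\infty(u_m-N_m)^+ \]
is integrable. As $u_m\leq\dist(\cdot,E)^{-1/2}$, only finitely many terms are non-zero on any compact subset of $G$. So $u$ is finite and continuous on $G$.

If $p\in v(A_m)$, then $u_m(s)\geq|s-p|^{-1/2}$, so the $m$-th term of $u$ is at least $\frac12|s-p|^{-1/2}$ for $s$ near $p$. Each $p\in E$ lies in $v(A_m)$ for infinitely many $m$. Therefore $u$ satisfies~\eqref{blowup}.

Finally, a continuous function on an open subset of $\R$ can be uniformly approximated by $C^\infty$ functions (use a partition of unity). So we may take $\rho\in C^\infty(G)$ with $u<\rho<u+1$ on $G$, and put $\rho=\infty$ on $E$.
\end{proof}

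\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
A differentiable function is pointwise Lipschitz, so (i) implies (ii). By Lemma~\ref{neclem} and the invariance of $\VBG$, (ii) implies (iii).

Assume (iii). We may suppose that $f$ is not constant. With the notation of Lemma~\ref{denslem}, put
\begin{equation}\label{tau}
T(s)=\int_0^s\rho,\qquad \tau(x)=T(v(x))+\lambda(C_f\cap[a,x]).
\end{equation}
The function $T$ is absolutely continuous and strictly increasing, and on $G$ it is $C^\infty$ with $T'=\rho>0$. Both terms of $\tau$ are continuous and non-decreasing. If $x<y$, then either $v(x)<v(y)$ or $(x,y)\subset C_f$, and in both cases $\tau(x)<\tau(y)$. So $\tau$ is a homeomorphism of $[a,b]$ onto $[0,\tau(b)]$. We show that $g=f\circ\tau^{-1}$ is twice differentiable; an affine change of variable then gives~(i).

\smallskip
{\em Points outside $K_f$.} On $\tau(C_f)$ the function $g$ is locally constant. Let $U$ be a regular interval, with $f=\gamma\circ v$ on $U$. Since $v$ is monotone, and strictly so on the open interval $U$, it maps no point outside $U$ into $v(U)$. Hence $v(U)\subset G$. Since $U$ misses $C_f$, we have $\tau=T\circ v+c$ on $U$ for a constant $c$. Thus
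\begin{equation}\label{local}
g(t)=\gamma\big(T^{-1}(t-c)\big)\qquad\text{for }t\in\tau(U).
\end{equation}
It follows that $g$ is twice differentiable on $\tau(R_f)$, and that
\begin{equation}\label{speed}
\|g'(\tau(y))\|=\frac1{\rho(v(y))}>0\qquad\text{for }y\in R_f.
\end{equation}

\smallskip
{\em Points of $K_f$.} Let $x\in K_f$, $p=v(x)$, and $\vare>0$. By~\eqref{blowup}, we have $\rho(s)\geq\vare^{-1}|s-p|^{-1/2}$ for $s\neq p$ near $p$. Hence, for all $y$ near $x$,
\begin{equation}\label{time}
|v(y)-p|^{1/2}\leq\vare\,\bigg|\int_p^{v(y)}\rho\,\bigg|\leq\vare\,|\tau(y)-\tau(x)|.
\end{equation}
In particular,
\[ \|g(\tau(y))-g(\tau(x))\|\leq|v(y)-p|\leq\vare^2|\tau(y)-\tau(x)|^2, \]
so $g'(\tau(x))=0$. As this applies to every point of $K_f$, the derivative $g'$ exists everywhere, and $g'(\tau(y))=0$ for all $y\notin R_f$. For $y\in R_f$ near $x$, \eqref{speed} and~\eqref{time} give
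\[ \|g'(\tau(y))\|=\frac1{\rho(v(y))}\leq\vare\,|v(y)-p|^{1/2}\leq\vare^2|\tau(y)-\tau(x)|. \]
Since $\vare$ was arbitrary, $g''(\tau(x))$ exists and equals $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonzthm}]
If $g'\neq0$ almost everywhere, then neither $g$ nor any path Lebesgue equivalent to it is constant on an interval. So (i)$\implies$(ii)$\implies$(iii) as before. If (iii) holds, then $C_f=\emptyset$, and the derivative of the function $g$ constructed above vanishes exactly on $\tau(K_f)=T(E)$. This set is null, because $\lambda(E)=0$ and $T$ is absolutely continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lipthm}]
Let $\mcL$ be the class of functions with a pointwise Lipschitz derivative. Suppose that $\gamma,\vp\in\mcL$, with $\vp$ real-valued and $\vp'>0$. The formulas $(\gamma\circ\vp)'=(\gamma'\circ\vp)\,\vp'$ and $(\vp^{-1})'=1/(\vp'\circ\vp^{-1})$ show that $\gamma\circ\vp$ and $\vp^{-1}$ are in $\mcL$.

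Now let ``regular'' refer to arc-length parametrizations in $\mcL$, so that $K_f$ becomes $L_f$. The preceding proofs change in only two places.

First, the proof of Lemma~\ref{neclem} used $g''$ only to show that $U$ is regular when $g'$ has no zero on $\overline U$. This now holds for every $g\in\mcL$: the function $v_g'=\|g'\|$ is pointwise Lipschitz, and so $g\circ(v_g|_{\overline U})^{-1}\in\mcL$.

Second, \eqref{local} now shows that $g'$ exists and is pointwise Lipschitz on $\tau(R_f)$. Lemma~\ref{denslem}, formula~\eqref{speed}, and the estimates that follow it are unchanged, and they give $g'=g''=0$ on $\tau(L_f)$. Hence $g\in\mcL$. The proof of Theorem~\ref{nonzthm} is also unchanged.

If $X=\R$, then a $C^1$ function $\gamma$ with $|\gamma'|=1$ on an interval is affine. So the two notions of a regular interval agree, and $L_f=K_f$.
\end{proof}

We finish by showing that the clause on $g''$ is needed for $X=\R^2$, and hence whenever $\dim X\geq2$.

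\begin{example}\label{ex}
There is a path $f:[0,1]\to\R^2$ whose derivative is Lipschitz and nowhere zero, but which is not Lebesgue equivalent to a twice differentiable function.
\end{example}

\begin{proof}
Let $q_1,q_2,\dots$ be the rationals in $(0,1)$, and put
\[ \psi(t)=\sum_{n=1}^\infty2^{-n}|t-q_n|,\qquad \vp(t)=\int_0^t\psi,\qquad f(t)=(t,\vp(t)). \]
Then $f'=(1,\psi)$ is Lipschitz and nowhere zero. The function $\psi$ is not differentiable at $q_n$, because its $n$-th term has a convex corner there and the sum of the other terms is convex.

Suppose that $f\circ h=(h,\vp\circ h)$ is twice differentiable for some homeomorphism $h$ of $[0,1]$. Then $h$ is twice differentiable, and $h'$ has no zero on some open interval~$J$. So $\vp=(\vp\circ h)\circ h^{-1}$ is twice differentiable on $h(J)$. This is impossible, since $h(J)$ contains some $q_n$.
\end{proof}

\end{document}
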